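# Complexity of Hybrid Logic with the Binder over Frames Defined by Path Axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mundhenk, Schneider, Schwentick, and Weber proved that satisfiability for the hybrid language $\mathcal{HL}^\downarrow$ is NEXPTIME-complete over transitive frames. Transitivity is one example of a *path axiom*, a condition saying that some composition of $R$ and $R^{-1}$ is contained in $R$. We determine the complexity for every finite set of path axioms.

Exactly five of the resulting frame classes have an undecidable satisfiability problem: all frames, and the reflexive, the symmetric, the reflexive symmetric, and the difunctional frames. Over each of the infinitely many others, the problem is NEXPTIME-complete. The same dichotomy holds for finite satisfiability.

The upper bound persists when the axioms belong to the input and the model must also satisfy an arbitrary $\exists^*\forall^*$ sentence, which may use equality and additional relations.

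## 1 Introduction

The binder $\downarrow$ lets a modal formula name the current state and recognize it later. Over arbitrary frames, this makes satisfiability undecidable [1, 2]. We ask which conditions on the accessibility relation restore decidability.

**Path Axioms.** Write $\mathsf f$ for a forward step and $\mathsf b$ for a backward step along $R$. A word $w$ over these letters describes a relation $R_w$, and its path axiom is $R_w\subseteq R$. The name is taken from work on tense logic [8]. The words $\varepsilon$, $\mathsf b$, $\mathsf{ff}$, and $\mathsf{bf}$ give reflexivity, symmetry, transitivity, and the Euclidean property. The word $\mathsf f^n$ gives $R^n\subseteq R$.

**Known Complexity Results.** Our starting point is the main theorem of Mundhenk, Schneider, Schwentick, and Weber [17]: over transitive frames, $\mathcal{HL}^\downarrow$ is NEXPTIME-complete. The same is true over complete frames [17] and over equivalence relations [15], and bounded width also gives decidability [4]. Seriality does not [11]. Over transitive frames, decidability is lost on adding $@$, the past modality [17], or further modalities [16].

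For the basic modal language, whole families of frame conditions are understood. Michaliszyn, Otop, and Kieroński [14] proved decidability over every universal Horn class, as conjectured in [9]. Michaliszyn and Otop [13] obtained a NEXPTIME bound for satisfiability and finite satisfiability over each fixed universally definable class of transitive frames. For arbitrary universal conditions, no algorithm separates the decidable cases from the undecidable ones [12]. We know of no earlier classification for $\mathcal{HL}^\downarrow$ over path axioms.

**New Results.** Call a word *taming* unless it is $\varepsilon$, $\mathsf b$, or $\mathsf f(\mathsf{bf})^k$ for some $k\ge0$. We show that transitivity can be replaced in the theorem of [17] by the axiom of any taming word, and by no other single path axiom. Moreover, any $\exists^*\forall^*$ side condition can be imposed at no extra cost. This also extends the NEXPTIME bounds of [13] to nominals, the binder, non-transitive frames, and conditions given in the input.

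| Frame condition | Satisfiability of $\mathcal{HL}^\downarrow$ |
|---|---|
| none | undecidable [1] |
| transitivity | NEXPTIME-complete [17] |
| equivalence relation | NEXPTIME-complete [15] |
| reflexivity, symmetry, both, or difunctionality | undecidable (3.1) |
| any other finite set of path axioms | **NEXPTIME-complete** (3.1) |
| taming axiom and $\exists^*\forall^*$ sentence, both in the input | **NEXPTIME-complete** (3.2) |
| any single inclusion $R_w\subseteq R_v$ | **in NEXPTIME or undecidable, by an explicit criterion** (5.4) |

*Table 1. The main new results are in bold. Numbers in parentheses refer to statements below.*

**Methods and Their Origins.** The proof in [17] unravels a model and exchanges subtrees. These operations need not preserve other frame conditions, so we use only elementary extensions and substructures.

From [17] we keep two ideas: free variables become false once their strongly connected component has been left, and few states of each kind are needed inside a component. Selecting a submodel through extremal witnesses goes back to Fine [7], with non-transitive versions in [6, 10]. The edges that a Horn clause forces on paths and trees are studied in [9, 14]. Describing infinite models of universal transitive conditions finitely is the approach of [13], and the homogeneous form we use is Ramsey's [18]. Our undecidability proof is a routine spy-point argument [2]. The main new steps are Lemmas 3.5, 3.10, and 3.11.

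**Legend.** Section 2 fixes notation. Section 3 treats the decidable classes and Section 4 the undecidable ones. Section 5 applies the method to other frame conditions, and Section 6 concludes.

## 2 Hybrid Logic and Path Axioms

**Hybrid Logic.** The formulae of $\mathcal{HL}^\downarrow$ are given by
$$\varphi::=\bot\mid p\mid i\mid x\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond\varphi\mid{\downarrow}x.\varphi,$$
where $p$ is a proposition, $i$ a nominal, and $x$ a state variable. A model $\mathcal M$ consists of a frame $(M,R)$ and a valuation that makes each nominal true at exactly one state. Under an assignment $g$, the variable $x$ holds exactly at $g(x)$, and

- $\mathcal M,g,s\models\Diamond\psi$ iff $\mathcal M,g,t\models\psi$ for some $t$ with $sRt$;
- $\mathcal M,g,s\models{\downarrow}x.\psi$ iff $\mathcal M,g^x_s,s\models\psi$, where $g^x_s$ is $g$ with $x$ reassigned to $s$.

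*Satisfiability* asks for a model and a state at which the input holds. *Finite satisfiability* asks for a finite such model. Free variables can be replaced by fresh nominals, so we assume that the input is a sentence.

**First-Order Logic.** We view models as first-order structures, with propositions as unary predicates and nominals as constants. The standard translation $\mathrm{ST}_x(\varphi)$ is a first-order formula, computable in polynomial time, which says that $\varphi$ holds at $x$. A model may interpret finitely many further constants and relation symbols of any arity.

A *side condition* is a prenex $\exists^*\forall^*$ sentence over such a signature, with equality and without function symbols. Substructures are induced and contain all constants, so they preserve universal sentences.

A structure is *$\aleph_1$-saturated* if it realizes every finitely satisfiable set of formulae in one free variable with countably many parameters. Every structure has an $\aleph_1$-saturated elementary extension, and finite structures are $\aleph_1$-saturated [5, Chapter 5].

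**Properties of Frames.** A *walk* of length $n\geq 0$ is a sequence $x_0Rx_1R\cdots Rx_n$, with repetitions allowed. The *component* $[s]$ of a state $s$ consists of the states that reach $s$ and are reached from $s$ by walks.

Let $R_\varepsilon$ be the identity, $R_{\mathsf f}=R$, and $R_{\mathsf b}=R^{-1}$. Let $sR_{vw}t$ hold iff $sR_vu$ and $uR_wt$ for some $u$. For a set $W$ of words, $\mathcal K(W)$ is the class of frames with $R_w\subseteq R$ for all $w\in W$. Each path axiom is a universal sentence. The frames in $\mathcal K(\{\mathsf{fbf}\})$ are called *difunctional*.

The *height* of a prefix of $w$ is its number of $\mathsf f$'s minus its number of $\mathsf b$'s. The height of $w$ itself is denoted by $e(w)$.

## 3 Deciding $\mathcal{HL}^\downarrow$ under Path Axioms

**Theorem 3.1.** *Let $W$ be a finite set of words.*

1. *If $W\subseteq\{\varepsilon,\mathsf f,\mathsf b\}$ or $W\subseteq\mathsf f(\mathsf{bf})^*$, then satisfiability and finite satisfiability for $\mathcal{HL}^\downarrow$ over $\mathcal K(W)$ are undecidable.*
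2. *Otherwise, both problems are NEXPTIME-complete.*

The upper bound follows from a uniform statement.

**Theorem 3.2.** *The following problem is NEXPTIME-complete, and so is its restriction to finite models. Given a taming word $w$, a side condition $\Phi$, and an $\mathcal{HL}^\downarrow$-sentence $\varphi$, is there a model of $R_w\subseteq R$ and $\Phi$ in which $\varphi$ holds at some state?*

An example shows what kind of model to expect. Take the axiom $R^3\subseteq R$, which turns every walk of odd length into an edge, and the sentence
$$\Diamond\top\wedge\Box\Diamond\top\wedge\Box\Box\Diamond\top\wedge\Box{\downarrow}x.\neg\Diamond\Diamond x .$$
Every reachable state must have a successor, and no cycle can be reachable. Thus all models are infinite. One of them is $\mathbb N$, with an edge from $i$ to $j$ iff $j-i$ is positive and odd. It splits into the layers $\{2n,2n+1\}$, and the edges between two layers depend only on which comes first.

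We will show that such layered models always suffice, with layers of exponential size.

### 3.1 From Path Axioms to Periodic Transitivity

**Definition 3.3.** Let $d\ge1$ and $L\ge0$. A state is *$L$-deep* if some walk of length $L$ ends in it and some walk of length $L$ starts in it. A frame is *$(d,L)$-transitive* if $sR^{d+1}t$ implies $sRt$ for all $L$-deep states $s,t$.

Ordinary transitivity is the case $(1,0)$. Increasing $L$ weakens the condition.

We will repeatedly *trace* a word along a walk. Number the states of the walk by consecutive integers, called their heights. A portion of $w$ whose heights stay in this range can then be followed along the walk, forwards on $\mathsf f$ and backwards on $\mathsf b$.

For $c\ge|e|$, say that a frame *has the jump $(e,c)$* if $x_0Rx_e$ holds for every walk $x_{-c},\dots,x_c$. By tracing, every frame with $R_w\subseteq R$ has the jump $(e(w),|w|)$.

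**Lemma 3.4.**

1. *A frame with a jump $(e,c)$, where $|e|\ge2$, is $(d,c^2+c)$-transitive. Here $d=e-1$ if $e>0$, and $d=e^2-1$ if $e<0$.*
2. *Let $w$ be a taming word of length $\ell$ with $e(w)\ne1$. There is a $d\le\ell^2$ such that all frames with $R_w\subseteq R$ are $(d,\ell^2+\ell)$-transitive.*

*Proof.* (1) The case $e>0$ is immediate. Let $e<0$, and consider a walk extending $c^2+c$ steps on both sides of $x_0$. By the jump, the states $y_j=x_{je}$ with $-c\le j\le c$ form a walk. Applying the jump to this walk gives $y_0Ry_e$, that is, $x_0Rx_{e^2}$.

(2) By (1), only $e(w)\in\{0,-1\}$ remains. Note that $\ell\ge2$. We claim that $x_iRx_{i-1}$ whenever a walk extends $2\ell$ steps on both sides of $x_i$. For $e(w)=-1$, this is the jump. For $e(w)=0$, the jump makes $x_i$ and $x_{i-1}$ reflexive. We can then follow $w$ by waiting at $x_i$ until the first $\mathsf b$, stepping back to $x_{i-1}$, and waiting there. The claim follows.

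If a walk extends $3\ell$ steps on both sides of $x_0$, all edges along $x_0,\dots,x_\ell$ therefore run in both directions. Hence $x_0R_wx_\ell$, and so $x_0Rx_\ell$. As $3\ell\le\ell^2+\ell$, we can take $d=\ell-1$. ∎

Words with $e(w)=1$ behave differently. Their axioms hold in the successor relation on $\mathbb Z$, which is not $(d,L)$-transitive for any $d$ and $L$. However, a sentence only inspects states within a bounded distance, and this is enough.

**Lemma 3.5.** *Let $w$ be a taming word of length $\ell$ with $e(w)=1$. Let $(M,R)$ satisfy $R_w\subseteq R$, and let every state be reachable from a state $r$ in at most $m$ steps. Then $(M,R)$ is $(d,L)$-transitive for $L=m+\ell+2$ and some $d\le2m+1$.*

*Proof.* If there is no walk of length $2L$, no state is $L$-deep and we are done. So fix a walk $z_0,\dots,z_{2L}$.

Call a state *tall* if a walk of length $\ell$ starts in it. Let $D_j$ be the set of tall states $t$ with $rR^jt$. Predecessors of tall states are tall, so $D_{j+1}$ is the set of tall successors of members of $D_j$.

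The words with $e(w)=1$ whose heights all lie in $\{0,1\}$ are exactly the words $\mathsf f(\mathsf{bf})^k$. As $w$ is taming, one of the following two cases applies.

**Case 1: the least height is $-p<0$.** We show for all $j\ge p$:
$$\text{if } uR^js,\ uR^{j+1}t,\text{ and } s,t\text{ are tall, then } sRt.\tag{1}$$

Let $j=p$. Extend the two walks by $\ell$ steps beyond $s$ and $t$, and give $u$ the height $-p$. Starting at $s$, trace $w$ along the first walk until the height $-p$ is reached, and continue along the second walk. This ends in $t$, so $sRt$.

For the step from $j$ to $j+1$, let $uR^js'Rs$ and $uR^{j+1}t'Rt$. Induction gives $s'Rt'$. Choose $u'$ with $u'R^{p-1}s'$. Then $u'R^ps$ and $u'R^{p+1}t$, and the base case gives $sRt$.

In particular, $D_j\times D_{j+1}\subseteq R$ for $j\ge p$.

The state $z_{m+1}$ is reached from $r$ by a walk of some length $\alpha\le m$. Via $z_0$, it is also reached by a walk of some length $\beta$ with $m+1\le\beta\le2m+1$. Put $d=\beta-\alpha$. The tall state $z_{m+1+p}$ belongs to both $D_{\alpha+p}$ and $D_{\beta+p}$. Hence $D_{\alpha+p+1}$ and $D_{\beta+p+1}$ both equal the set of its tall successors. It follows that $D_j=D_{j+d}$ for all $j\ge\alpha+p+1$, and thus for all $j\ge L$.

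Now let $s,t$ be $L$-deep with $sR^{d+1}t$. Then $s\in D_j$ for some $j\ge L$, and $t\in D_{j+d+1}=D_{j+1}$. Hence $sRt$.

**Case 2: no height is negative, and the greatest height is at least $2$.** Call $w$ *returning* if some nonempty prefix has height $0$. We show for all $j\ge0$:
$$\text{if } sR^{j+1}z,\ tR^jz,\text{ and } z\text{ is tall, then } sRt,\tag{2}$$
provided that $t$ has a predecessor or $w$ is not returning.

The case $j=0$ is trivial. For $j=1$, extend both walks by the same $\ell$ steps beyond $z$, and give $z$ the height $2$. If $w$ is returning, prefix the second walk with a predecessor of $t$. Starting at $s$, trace $w$ along the first walk until its greatest height is reached. The current state lies on both walks, and we continue along the second. This ends in $t$.

For $j\ge2$, write $sRs'R^jz$ and $tRt'R^{j-1}z$. Since $t'$ has a predecessor, induction gives $s'Rt'$. The case $j=1$, with the tall state $t'$ in place of $z$, gives $sRt$.

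Next we show for all $j\ge1$:
$$\text{if } z\in D_j\text{ and } sR^{j+1}z,\text{ then } sR^2y\text{ for every } y\in D_1.\tag{3}$$

If $w$ is not returning, (2) gives $sRr$, which suffices. Otherwise, write $sRs'R^jz$ and $rRuR^{j-1}z$. By (2), $s'Ru$. We follow $w$ from $s'$ as follows.

- Its first letter is $\mathsf f$, and we move to $u$.
- While the height is positive, we trace $w$ along a walk of length $\ell$ starting in the tall state $u$.
- At the first return to height $0$, we step back from $u$ to $r$.
- We trace the remainder along a long walk beginning with $r,y$.

This ends in $y$. Hence $s'Ry$, which proves (3).

Every tall state with a predecessor belongs to some $D_j$ with $1\le j\le m+1$. Choose such a $j$ for $z_{m+2}$, and apply (3) to $s=z_{m+1-j}$. Since $rR^\alpha s$ for some $\alpha\le m$, we get $D_1\subseteq D_{\alpha+2}$. Put $d=\alpha+1$. Then $D_j\subseteq D_{j+d}$ for all $j\ge1$.

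Finally, let $s,t$ be $L$-deep with $sR^{d+1}t$. Take a walk $t=t_0,\dots,t_L$. The state $z=t_{m+2}$ is tall, so $z\in D_j$ for some $1\le j\le m+1$. As $z\in D_{j+d}$ as well, there is a $y\in D_1$ with $yR^{j+d-1}z$. By (3), $t_{m+1-j}R^2y$. So $t$ reaches $z$ by a walk of length
$$(m+1-j)+2+(j+d-1)=m+d+2.$$
The state $s$ reaches $z$ by a walk of length $m+d+3$, and $t$ has a predecessor. Thus (2) gives $sRt$. ∎

### 3.2 $\mathcal{HL}^\downarrow$ over $(d,L)$-Transitive Frames

For this subsection and the next, fix a $(d,L)$-transitive model $\mathcal M$ and a sentence $\varphi$ with $k$ state variables. We write *deep* for $L$-deep. Two states of a component $C$ are *twins* if they have the same successors in $C$ and the same predecessors in $C$.

**Lemma 3.6.**

1. *A walk of length $n>d$ between deep states can be replaced by one of length $n-d$. In particular, if a walk of positive length $\equiv1\pmod d$ leads from a deep state $s$ to a deep state $t$, then $sRt$.*
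2. *If a walk of length $a$ leads from $s$ to $t\in[s]$, then some walk of length $\equiv-a\pmod d$ leads back.*
3. *Each component has at most $d$ classes of twins.*

*Proof.* (1) All states on the walk are deep, so its first $d+1$ steps can be replaced by one edge.

(2) Extend the walk to a closed walk, traverse that $d$ times, and omit the first $a$ steps.

(3) Let $C$ have at least two states. They all lie on cycles and are therefore deep. From a fixed state of $C$, choose a walk to each state of $C$, and group the states by the length of this walk modulo $d$. By (2), two states $s,s'$ of one group are joined in both directions by walks of length divisible by $d$. So for $t\in C$, part (1) gives $sRt\Leftrightarrow s'Rt$ and $tRs\Leftrightarrow tRs'$. ∎

An edge $sRt$ is an *exit* if $t\notin[s]$. Let $\psi^\bot$ be $\psi$ with its free variables replaced by $\bot$, and put
$$\Sigma=\{\psi^\bot:\Diamond\psi\text{ is a subformula of }\varphi\},$$
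$$\mathrm{out}(s)=\{\sigma\in\Sigma:\mathcal M,t\models\sigma\text{ for some exit } sRt\}.$$

An assignment $g$ of the $k$ variables is *admissible at $s$* if each of its values reaches $s$. Moving to a successor and binding a variable to the current state both preserve admissibility. If $g$ is admissible at $s$ and $sRt$ is an exit, then $t$ reaches no value of $g$. As in [17], it follows that
$$\mathcal M,g,t\models\psi\iff\mathcal M,t\models\psi^\bot.\tag{4}$$

Write $s\approx s'$ if $s$ and $s'$ are twins, agree on the propositions and nominals of $\varphi$, and have $\mathrm{out}(s)=\mathrm{out}(s')$. Each component has at most $d\,2^{|\varphi|}$ classes of $\approx$.

**Lemma 3.7.** *Let $s\approx s'$, and let $\pi$ be the permutation that exchanges $s$ and $s'$. For every subformula $\psi$ of $\varphi$, every $u\in[s]$, and every $g$ admissible at $u$,*
$$\mathcal M,g,u\models\psi\iff\mathcal M,\pi\circ g,\pi(u)\models\psi .$$

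*Proof.* The assignment $\pi\circ g$ is admissible at $\pi(u)$. We use induction on $\psi$. Atoms and Boolean connectives are immediate. For the binder, use $\pi\circ g^x_u=(\pi\circ g)^x_{\pi(u)}$.

Consider $\Diamond\xi$. As $s$ and $s'$ are twins, $\pi$ is an automorphism of the subframe on $[s]$. So witnesses inside $[s]$ correspond under $\pi$, by induction. By (4), a witness outside $[s]$ exists on the left iff $\xi^\bot\in\mathrm{out}(u)$, and on the right iff $\xi^\bot\in\mathrm{out}(\pi(u))$. These two sets are equal. ∎

**Definition 3.8.** A set $U\subseteq M$ is *closed* if it contains the values of all constants and every $s\in U$ satisfies the following conditions.

- **(C1)** $U$ contains at least $\min(|E|,k+2)$ members of each $\approx$-class $E\subseteq[s]$.
- **(C2)** For each $\sigma\in\mathrm{out}(s)$, there is an exit $sRt$ with $t\in U$ and $\mathcal M,t\models\sigma$.

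Components, exits, and admissibility always refer to $\mathcal M$.

**Lemma 3.9.** *If $U$ is closed, then $\mathcal M$ and $\mathcal M{\restriction}U$ agree on $\varphi$ at every state of $U$.*

*Proof.* We show agreement on every subformula, at every $u\in U$, under every assignment $g$ into $U$ that is admissible at $u$. The lemma follows by letting $g$ map all variables to $u$.

The only nontrivial step of the induction is to find a witness in $U$ when $\mathcal M,g,u\models\Diamond\xi$. Let $v$ be a witness in $\mathcal M$. If $uRv$ is an exit, then (4) and (C2) provide a witness in $U$.

Suppose that $v\in[u]\setminus U$. By (C1), the class of $v$ has at least $k+2$ members in $U$. Choose one, $v'$, that differs from $u$ and from all values of $g$. Exchanging $v$ and $v'$ leaves $g$ unchanged, so Lemma 3.7 gives $\mathcal M,g,v'\models\xi$. Also $uRv'$, because $v$ and $v'$ are twins. ∎

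### 3.3 On Layered Models

Witnesses for (C2) may form infinite chains, and each member of a chain may demand further chains. The next lemma controls this branching. All members of a chain share the witnesses chosen for one upper bound of the chain.

Let $(P,<)$ be a strict partial order in which each element carries a set of labels from a finite set. Let $\mathrm{up}(p)$ be the set of labels carried by elements strictly above $p$. Thus $p<q$ implies $\mathrm{up}(q)\subseteq\mathrm{up}(p)$. A set $Y'$ *serves* a set $Y$ if, for all $q\in Y$ and $\lambda\in\mathrm{up}(q)$, some $q'\in Y'$ with $q'>q$ carries $\lambda$.

**Lemma 3.10.** *Suppose that every chain $q_0<q_1<\cdots$ on which $\mathrm{up}$ is constant has a strict upper bound with the same value of $\mathrm{up}$. Let $p\in P$ and $h=|\mathrm{up}(p)|$. Then there are sets $Y_0,Y_1,\ldots\subseteq P$, each containing $p$ and of size at most $(h+1)!$, such that $Y_{n'}$ serves $Y_n$ whenever $n<n'$.*

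*Proof.* We use induction on $h$. For $h=0$, take $Y_n=\{p\}$.

Let $h>0$, let $\Theta=\mathrm{up}(p)$, and let $T=\{q\ge p:\mathrm{up}(q)=\Theta\}$. For $q\in T$, let $\Gamma(q)\subseteq\Theta$ be the set of labels carried by members of $T$ strictly above $q$. Choose $q_0\in T$ such that $\Gamma=\Gamma(q_0)$ is minimal under inclusion. Then $\Gamma(q)=\Gamma$ for all $q\in T$ above $q_0$.

If $\Gamma=\emptyset$, put $q^*=q_0$ and $Z_n=\emptyset$. Otherwise, we can choose a chain $q_0<q_1<\cdots$ in $T$ such that $q_1,q_2,\dots$ carry the labels of $\Gamma$ in cyclic order. Cut $q_1,q_2,\dots$ into consecutive blocks $Z_0,Z_1,\dots$ of size $|\Gamma|$. By assumption, the chain has a strict upper bound $q^*\in T$.

For each $\lambda\in\Theta\setminus\Gamma$, choose $p_\lambda>q^*$ carrying $\lambda$. Since $\lambda\notin\Gamma(q_0)$, we have $p_\lambda\notin T$, and hence $\mathrm{up}(p_\lambda)\subsetneq\Theta$. Induction provides sets $Y_n^\lambda$ for $p_\lambda$. Put
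$$Y_n=\{p\}\cup Z_n\cup\bigcup_{\lambda\in\Theta\setminus\Gamma}Y_n^\lambda .$$
Its size is at most $1+|\Gamma|+(h-|\Gamma|)\,h!\le(h+1)!$.

Let $n<n'$. The set $Y^\lambda_{n'}$ serves $Y^\lambda_n$. An element of $\{p\}\cup Z_n$ needs the labels in $\Theta$. It lies below all of $Z_{n'}$, which supplies those in $\Gamma$. It also lies below each $p_\lambda\in Y_{n'}$, and these supply the others. ∎

From now on, let $\mathcal M$ be $\aleph_1$-saturated and have $c\ge1$ constants. Put
$$K=(|\varphi|+1)^{2L},\qquad N=cK\Bigl(1+(d|\varphi|+1)!\cdot d\,2^{|\varphi|}(|\varphi|+2)\cdot K\Bigr).$$
Then $\log N$ is bounded by a polynomial in $c$, $d$, $L$, and $|\varphi|$.

**Lemma 3.11.** *There are sets $X_0,X_1,\ldots\subseteq M$ of size at most $N$, each containing the values of all constants, such that $\bigcup_{n\in I}X_n$ is closed for every infinite $I\subseteq\mathbb N$.*

*Proof.* **States that are not deep.** For each state $s$ and each $\sigma\in\mathrm{out}(s)$, fix an exit from $s$ to a state $\mathrm{wit}(s,\sigma)$ satisfying $\sigma$. Let $\mathrm{cl}(X)$ be the least superset of $X$ that contains, with $s$, each $\mathrm{wit}(s,\sigma)$, except where both $s$ and $\mathrm{wit}(s,\sigma)$ are deep.

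A walk of length $2L+1$ has two consecutive deep states in its middle. So the closure is reached after $2L$ steps, and $|\mathrm{cl}(X)|\le K|X|$.

If all states of $X$ are deep, then $\mathrm{cl}(X)$ contains no additional deep state. Indeed, if a successor of a deep state is not deep, no walk of length $L$ starts in it. The same then holds for every state that it reaches.

**Deep states.** Let $P$ consist of the pairs $(s,i)$ with $s$ deep and $i\in\mathbb Z_d$. Put $(s,i)<(t,j)$ if $t\notin[s]$ and some walk of length $\equiv j-i\pmod d$ leads from $s$ to $t$. This is a strict partial order. Let $(t,j)$ carry the labels $(\sigma,j)$ with $\sigma\in\Sigma$ and $\mathcal M,t\models\sigma$. There are at most $d|\varphi|$ labels.

We check the hypothesis of Lemma 3.10. By Lemma 3.6(1), only walks of length at most $d$ matter in the definition of $<$, including the condition $t\notin[s]$. Hence, for fixed $i$, $j$, and $\Theta$, the conditions $(s,i)<(t,j)$ and $\mathrm{up}(t,j)=\Theta$ are first-order definable.

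Let $q_0<q_1<\cdots$ be a chain on which $\mathrm{up}$ has the constant value $\Theta$. Some $j$ occurs infinitely often as a second coordinate. Consider the following conditions on a state $t$:
$$t\text{ is deep},\qquad\mathrm{up}(t,j)=\Theta,\qquad q_n<(t,j)\quad(n\in\mathbb N).$$
Any finitely many of them are met by a late member of the chain. By saturation, one state meets them all. This gives the required upper bound.

**The sets $X_n$.** Let $A$ be the set of values of the constants. Apply Lemma 3.10 to $(s,0)$ for each deep $s\in\mathrm{cl}(A)$, and let $Y_n$ be the union of the resulting $n$-th sets. Then $|Y_n|\le cK(d|\varphi|+1)!$, and $Y_{n'}$ serves $Y_n$ for $n<n'$.

For each deep $s$, fix a set $\mathrm{core}(s)$ that contains $s$ and consists of $\min(|E|,k+2)$ members of each $\approx$-class $E\subseteq[s]$. Define
$$X_n=\mathrm{cl}(A)\cup\mathrm{cl}\Bigl(\bigcup_{(s,i)\in Y_n}\mathrm{core}(s)\Bigr).$$
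Then $|X_n|\le N$. Moreover, every deep $u\in X_n$ belongs to $[s]$ for some $(s,i)\in Y_n$. Thus $X_n$ meets (C1) for its deep states. For the other states, (C1) is trivial, since their components are singletons.

For (C2), let $u\in X_n$, $\sigma\in\mathrm{out}(u)$, and $t=\mathrm{wit}(u,\sigma)$. If $u$ or $t$ is not deep, then $t\in X_n$.

Otherwise, choose $(s,i)\in Y_n$ with $u\in[s]$, and a walk from $s$ to $u$, say of length $a$. Put $j=i+a+1\in\mathbb Z_d$. Then $(s,i)<(t,j)$, so $(\sigma,j)\in\mathrm{up}(s,i)$. For every $n'>n$, the set $Y_{n'}$ therefore contains some $(t',j)>(s,i)$ with $\mathcal M,t'\models\sigma$. We have $t'\in X_{n'}$ and $t'\notin[u]$.

By Lemma 3.6(2), there is a walk from $u$ via $s$ to $t'$ of positive length $\equiv-a+(a+1)=1\pmod d$. By Lemma 3.6(1), $uRt'$. So the required exit can be found in $X_{n'}$ for every $n'>n$, and an infinite set $I$ contains such an $n'$. ∎

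Because $I$ is arbitrary, we can choose it by Ramsey's theorem.

**Definition 3.12.** A structure is *layered* if, up to isomorphism, its universe is a disjoint union $F\cup(J\times\mathbb N)$ with $F$ and $J$ finite, such that:

- all constants denote elements of $F$;
- whether a tuple belongs to a relation depends only on its entries from $F$, the first coordinates of its other entries, and the relations $<$ and $=$ among their second coordinates.

The second coordinates are called *levels*. The *width* is $|F|+|J|$.

**Theorem 3.13.** *$\mathcal M$ has a layered substructure of width at most $N$ that agrees with $\mathcal M$ on $\varphi$ at each of its states.*

*Proof.* List each $X_n$ as $x_{1,n},\dots,x_{N,n}$, with repetitions allowed and with the constants in fixed positions. Call $(x_{a,n})_{n}$ the *row* $a$.

Let $\rho\ge2$ bound the arities in the signature. Colour each set $\{n_1<\dots<n_\rho\}$ by the atomic formulae, including equalities, satisfied by the tuple $(x_{a,n_b})_{a\le N,\,b\le\rho}$. There are finitely many colours. By Ramsey's theorem [18], all $\rho$-element subsets of some infinite set $I$ have the same colour. Let $U=\bigcup_{n\in I}X_n$, and renumber $I$ as $\mathbb N$. By Lemmas 3.9 and 3.11, $\mathcal M{\restriction}U$ agrees with $\mathcal M$ on $\varphi$.

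By homogeneity, each row is constant or injective. If $x_{a,n}=x_{a',n'}$ for one pair $n<n'$, the same holds for all such pairs, and both rows are constant. If $x_{a,n}=x_{a',n}$ for one $n$, the two rows coincide. Thus an injective row is disjoint from every row different from it.

Let $F$ be the set of values of the constant rows, and $J$ the set of distinct injective rows. This identifies $U$ with $F\cup(J\times\mathbb N)$. The levels in a tuple of length at most $\rho$ can be padded with larger ones to a $\rho$-element set. So homogeneity gives the second condition of Definition 3.12. ∎

### 3.4 The Decision Procedure

In a layered structure of width $N$, a relation of arity $\rho$ is determined by the tuples whose levels form an initial segment of $\{0,\dots,\rho-1\}$. It is thus given by a table with at most $(N\rho)^\rho$ entries. Conversely, any such tables, together with values in $F$ for the constants, define a layered structure.

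**Lemma 3.14.** *A first-order sentence $\theta$ of quantifier rank $q$ can be evaluated in a layered structure of width $N$ in time polynomial in $|\theta|$, the size of the tables, and $(N2^q)^q$.*

*Proof.* We use the standard back-and-forth argument for discrete orders. Call two tuples *$t$-similar* if they differ only in their levels, and these levels, together with $0$, are ordered alike, with corresponding distances equal or both at least $2^t$. Tuples that are $0$-similar satisfy the same atomic formulae.

If two tuples are $(t+1)$-similar, an extension of either by one element can be matched in the other so that the results are $t$-similar. Only a new level needs attention. In a gap shorter than $2^{t+1}$, copy its position. In a longer or unbounded gap, copy its distance to an end of the gap if that distance is below $2^t$, and otherwise keep a distance of at least $2^t$ from the ends. Hence $t$-similar tuples agree on formulae of rank at most $t$.

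The outermost quantifier of a subformula of rank $t+1$ therefore only needs levels up to $2^t$ above the highest level in use, or above $0$ if none is in use. In the resulting recursive evaluation of $\theta$, all levels stay below $2^q$. Each quantifier thus ranges over at most $N2^q$ elements. ∎

For the lower bound, we use a theorem of [17]: over complete frames, $\mathcal{HL}^\downarrow$ has the finite model property and is NEXPTIME-complete.

**Lemma 3.15.** *Satisfiability and finite satisfiability are NEXPTIME-hard over every class that contains all finite complete frames.*

*Proof.* The sentence
$$\kappa={\downarrow}y.\bigl(\Diamond y\wedge\Box\Box{\downarrow}x.\Diamond(y\wedge\Diamond x)\wedge\Box\Diamond y\wedge\Box{\downarrow}x.\Box(y\to\Box\Diamond x)\bigr)$$
holds throughout every complete frame. Suppose that it holds at a state $u$ of an arbitrary frame, and let $C$ be the set of successors of $u$. By the first two conjuncts, $C$ contains $u$ and is closed under successors. By the last two, $C\times C\subseteq R$.

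So we obtain a reduction from satisfiability over complete frames by mapping $\varphi$ to $\kappa\wedge\varphi\wedge\bigwedge_i\Diamond i$, where $i$ ranges over the nominals of $\varphi$. ∎

*Proof of Theorem 3.2.* Complete frames satisfy all path axioms, so Lemma 3.15 gives hardness.

For the upper bound, let $\Phi'$ be the universal sentence obtained by replacing the existential variables of $\Phi$ with fresh constants. Add one more constant $r$, and put
$$\Psi=\Phi'\wedge(R_w\subseteq R)\wedge\mathrm{ST}_r(\varphi).$$
We must decide whether $\Psi$ has a model. Let $\ell=|w|$, and let $m$ be the modal depth of $\varphi$. Compute $N$ as in Section 3.3 from the values $d=\ell^2+2m+1$ and $L=\ell^2+\ell+m+2$. The algorithm has two steps.

1. Guess the description of a layered structure of width at most $N$.
2. Accept iff this structure satisfies $\Psi$.

By Lemma 3.14, it runs in exponential time. It accepts only if $\Psi$ has a model.

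Conversely, let $\mathcal M\models\Psi$. We may assume that $\mathcal M$ is $\aleph_1$-saturated. It suffices to find a layered substructure of width at most $N$ in which $\varphi$ holds at $r$, since the other conjuncts of $\Psi$ are universal. If $e(w)\ne1$, Lemma 3.4 and Theorem 3.13 provide one, as the width bound is monotone in $d$ and $L$.

Let $e(w)=1$. Let $B$ be the set of states reachable from $r$ in at most $m$ steps, and put $S=R\cap(B\times B)$. The subframe $(B,S)$ satisfies the hypotheses of Lemma 3.5. States outside $B$ have no $S$-edges, so $(M,S)$ is $(d',L')$-transitive for some $d'\le d$ and $L'\le L$.

Since $S$ is definable, the expansion of $\mathcal M$ by $S$ is still $\aleph_1$-saturated. Apply Theorem 3.13 to it, with $S$ as the accessibility relation and $R$ as an additional relation. In $\mathcal M$ and in each of its substructures, the $R$-walks of length at most $m$ from $r$ are exactly the $S$-walks of that kind. So the truth of $\varphi$ at $r$ does not depend on whether $\Diamond$ refers to $R$ or to $S$. The substructure obtained is therefore as required.

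For finite satisfiability, the algorithm guesses only structures with $J=\emptyset$. The argument is the same, because a finite model is already $\aleph_1$-saturated and its substructures are finite. ∎

*Proof of Theorem 3.1(2).* Hardness follows from Lemma 3.15. For the upper bound, it suffices to find a taming axiom that holds throughout $\mathcal K(W)$. We then apply Theorem 3.2, with the axioms of $W$ as the side condition.

Suppose that $W$ itself contains no taming word. Then it contains $\mathsf f(\mathsf{bf})^k$ for some $k\ge1$, and also $\varepsilon$ or $\mathsf b$. Since $R_{\mathsf{fbf}}\subseteq R_{\mathsf f(\mathsf{bf})^k}$, its frames are difunctional. If they are reflexive, then $R^2\subseteq R_{\mathsf{fbf}}\subseteq R$. If they are symmetric, then $R^3=R_{\mathsf{fbf}}\subseteq R$. Both $\mathsf{ff}$ and $\mathsf{fff}$ are taming. ∎

## 4 The Undecidable Frame Classes

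One reduction covers all remaining classes. Call a state a *hub* if it has edges to and from every state, including itself.

**Lemma 4.1.** *Let $\mathcal K$ contain all difunctional frames, or all reflexive symmetric frames with a hub. Then satisfiability and finite satisfiability for $\mathcal{HL}^\downarrow$ over $\mathcal K$ are undecidable.*

*Proof.* Both problems are undecidable for equality-free first-order sentences $\alpha$ with one binary relation $E$ [3]. Abbreviate
$$\langle T\rangle\psi=\Diamond(p_1\wedge\Diamond(p_2\wedge\Diamond(p_0\wedge\psi))).$$
In every model, this is the diamond of a derived relation $T$. Let $z$ be a fresh variable. Define a translation that commutes with the Boolean connectives by
$$(xEy)^t=\langle T\rangle(x\wedge\langle T\rangle y),\qquad(\exists x\,\beta)^t=\langle T\rangle{\downarrow}x.\langle T\rangle(z\wedge\beta^t),$$
and put
$$\hat\alpha={\downarrow}z.\bigl(\langle T\rangle\top\wedge\neg\langle T\rangle\neg\langle T\rangle z\wedge\alpha^t\bigr).$$

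At a state $u$, the first two conjuncts say that the set $D$ of $T$-successors of $u$ is nonempty and that each of them has a $T$-edge to $u$. Assume this, bind $z$ to $u$, and let the other variables take values in $D$. By induction, $\beta^t$ holds at $u$ iff $\beta$ holds in $(D,T{\restriction}D)$. So every model of $\hat\alpha$ yields a model of $\alpha$.

Conversely, let $(D,E)\models\alpha$. Add a vertex $u$ with edges to and from all of $D$, and label all vertices with $p_0$. Replace each edge by a directed path of length three whose new inner vertices are labelled $p_1$ and $p_2$, in this order. On the $p_0$-vertices, $T$ is the edge relation before subdivision. Hence $\hat\alpha$ holds at $u$.

The frame is difunctional. Indeed, let $sRt$, $s'Rt$, and $s'Rt'$. If $t$ is an inner vertex, then $s=s'$. Otherwise $s'$ is an inner vertex, and $t=t'$. In both cases, $sRt'$.

For the second kind of class, take the reflexive symmetric closure and add a hub at which no proposition holds. This does not change $T$ on the $p_0$-vertices. All constructions preserve finiteness. ∎

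*Proof of Theorem 3.1(1).* If $W\subseteq\{\varepsilon,\mathsf f,\mathsf b\}$, then $\mathcal K(W)$ is the class of all, all reflexive, all symmetric, or all reflexive symmetric frames. If $W\subseteq\mathsf f(\mathsf{bf})^*$, it is the class of all frames or of all difunctional frames. Lemma 4.1 applies to each of these five classes. ∎

## 5 $\mathcal{HL}^\downarrow$ over Further Frame Classes

Theorem 3.13 preserves truth at every selected state. This gives a global version of the upper bound.

**Theorem 5.1.** *The following problem and its restriction to finite models are in NEXPTIME. Given $d$ and $L$ in unary, a side condition $\Phi$, and a sentence $\varphi$, is there a $(d,L)$-transitive model of $\Phi$ in which $\varphi$ holds at every state?*

*Proof.* The property of $(d,L)$-transitivity is expressed by a universal sentence of polynomial size. Let $\Psi$ be its conjunction with $\Phi'$ and $\forall x\,\mathrm{ST}_x(\varphi)$, over a signature with at least one constant. Run the algorithm of Section 3.4 with the given $d$ and $L$. It is complete by Theorem 3.13. ∎

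Ordinary satisfiability of $\varphi$ is the special case in which $i\to\varphi$ holds everywhere, for a fresh nominal $i$.

**Corollary 5.2.** *Let a frame class be defined by any selection from seriality, reflexivity, symmetry, transitivity, and the Euclidean property. Satisfiability and finite satisfiability are NEXPTIME-complete if one of the last two is selected, and undecidable otherwise.*

*Proof.* Lemma 3.4 applies to $\mathsf{ff}$ and $\mathsf{bf}$. Seriality says that $\Diamond\top$ holds everywhere, and the other conditions are universal. So Theorem 5.1 gives the upper bound. The rest follows from Lemmas 3.15 and 4.1. ∎

The method also applies to Horn clauses whose bodies are not paths. For $\Delta\subseteq\mathbb Z$, let $\mathcal Z_\Delta$ be the frame on $\mathbb Z$ with an edge from $i$ to $j$ iff $j-i\in\Delta$.

**Corollary 5.3.** *Let $H$ be an equality-free universal Horn sentence about $R$ that fails in each of the four frames $\mathcal Z_\Delta$ with $\{1\}\subseteq\Delta\subseteq\{-1,0,1\}$. Over the frames of $H$, satisfiability and finite satisfiability are in NEXPTIME, even with a side condition in the input.*

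*Proof.* Close $\mathcal Z_{\{1\}}$ under those clauses of $H$ that have a positive literal. The result is invariant under shifts, so it is some $\mathcal Z_\Delta$. By assumption, either $\Delta$ contains an $e$ with $|e|\ge2$, or $\mathcal Z_\Delta$ violates a purely negative clause.

The edge from $0$ to $e$, or the violation, has a finite derivation. This uses only numbers from some interval $[-c,c]$, and it can be repeated along any walk $x_{-c},\dots,x_c$ in a frame of $H$. In the first case, all frames of $H$ have the jump $(e,c)$, and Lemma 3.4(1) applies. In the second, they have no walk of length $2c$ and are vacuously $(1,c)$-transitive. Now use Theorem 5.1, with $H$ added to the side condition. ∎

Finally, we allow any word on the right-hand side of an axiom. Let $w^{-1}$ be $w$ reversed, with $\mathsf f$ and $\mathsf b$ exchanged.

**Corollary 5.4.** *Over the frames with $R_w\subseteq R_v$, satisfiability and finite satisfiability are in NEXPTIME in the following cases, and undecidable in all others:*

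- *$v=\mathsf f$ and $w$ is taming;*
- *$v=\mathsf b$ and $w^{-1}$ is taming;*
- *$v=\varepsilon$ and $w\ne\varepsilon$.*

*Proof.* If $|v|\ge2$, then $R_v$ relates all pairs of states in any frame with a hub, so Lemma 4.1 applies. It also applies if $v=w=\varepsilon$. If $|v|=1$, use Theorem 3.1, noting that $R_w\subseteq R^{-1}$ is equivalent to $R_{w^{-1}}\subseteq R$.

Let $v=\varepsilon\ne w$. The inclusion implies the path axioms of both $\mathsf fw$ and $w\mathsf f$. If $w$ begins with $\mathsf f$, the first of these words is taming. If $w$ begins with $\mathsf b$, the second is. Apply Theorem 3.2, with $R_w\subseteq R_\varepsilon$ as the side condition. ∎

## 6 Conclusion

The NEXPTIME-completeness of $\mathcal{HL}^\downarrow$ over transitive frames extends to all but five of the classes defined by finitely many path axioms, and those five are undecidable. Every taming axiom forces a periodic form of transitivity on the part of a model that a sentence can inspect. This yields layered models of exponential width, whatever $\exists^*\forall^*$ condition is imposed in addition.

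We have not classified arbitrary universal Horn conditions. Corollary 5.3 and Lemma 4.1 give sufficient criteria for decidability and for undecidability. It remains open whether there is an effective criterion covering the cases between them.
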